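\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\PW}{1|r_j,\mathrm{pmtn}|\sum w_jU_j}
\newcommand{\PP}{1|r_j,\mathrm{pmtn}|\sum p_jU_j}
\newcommand{\tO}{\tilde{O}}

\title{Faster Preemptive Minimization of Tardy Jobs\newline with Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the $\PW$ problem, in which jobs with release dates and due dates are scheduled preemptively on one machine so as to minimize the total weight of tardy jobs. We also study its special case $\PP$, in which the weight of a job is its processing time. These problems generalize Knapsack and Subset Sum, respectively. The best known pseudo-polynomial time algorithm for both is Lawler's dynamic program from 1990. It takes $O(nk^2W^2)$ time, where $n$ is the number of jobs, $k$ is the number of different release dates, and $W$ is the total weight. For $k=1$, recent work solves $\PP$ in time near-linear in the total processing time $P$, but already for $k=2$ no subquadratic bound was known.

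We give two deterministic algorithms that improve on Lawler's bound:
\begin{itemize}
\item The first solves $\PP$ in $\tO(\min\{k^2,n\}\cdot k^2P)$ time\footnote{The notation $\tO(\cdot)$ hides polylogarithmic factors.}, and faster still with fast matrix multiplication. This is near-linear for every fixed $k$, and it saves a factor of about $P$ for all $k$.
\item The second solves $\PW$ in $O(k^2W^2)$ time, saving a factor of $n$ for arbitrary weights and processing times.
\end{itemize}
The first algorithm expresses the problem as a ``capped'' product of polynomial matrices, which we evaluate in near-linear time. The second rests on an exchange argument that leaves only $w_j$ relevant weights per time interval when job $j$ is added.
\end{abstract}

\section{Introduction}

We consider a single machine that receives more work than it can finish on time. The input is a set of jobs $J=\{1,\ldots,n\}$. Job $j$ has a positive integer \emph{processing time} $p_j$, a positive integer \emph{weight} $w_j$, an integer \emph{release date} $r_j$, and an integer \emph{due date} $d_j$. A \emph{schedule} gives each job $j$ a total of $p_j$ time units on the machine, none of them before $r_j$. The machine runs one job at a time, and it may interrupt a job and resume it later. Job $j$ is \emph{tardy} if it is completed after $d_j$, and the task is to compute the minimum total weight of tardy jobs. In three field notation~\cite{GLLR79} this is the $\PW$ problem, where $U_j\in\{0,1\}$ indicates whether $j$ is tardy. The case $w_j=p_j$ is denoted $\PP$.

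Both problems are basic models of overload in real-time systems. In particular, $\PP$ asks for the largest amount of useful work that a processor can do, which is the benchmark for online real-time schedulers~\cite{Baruah92}. With a common release date and a common due date the two problems become Knapsack and Subset Sum, so they are NP-hard, and we look for fast pseudo-polynomial time algorithms. We write $P=\sum_j p_j$ and $W=\sum_j w_j$, and we let $k$ be the number of different release dates.

\subsection{State of the Art}

The standard algorithm for both problems is due to Lawler.

\begin{theorem}[\cite{Lawler90}]\label{thm:lawler}
$\PW$ can be solved in $O(nk^2W^2)$ time. In particular, $\PP$ can be solved in $O(nk^2P^2)$ time.
\end{theorem}

This algorithm also underlies the approximation scheme of Pruhs and Woeginger~\cite{PW07}. For unit weights its running time is $O(n^3k^2)$, and later work on that case gave the bounds $O(n^4)$~\cite{Baptiste99} and $O(n^3\log n)$~\cite{Vakhania09}. To our knowledge, Theorem~\ref{thm:lawler} has not been improved for general weights or for $w_j=p_j$. The parameter $k$ has also been studied for the non-preemptive problem~\cite{KMM24}.

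Much more is known for $k=1$, where preemption is of no use. Lawler and Moore~\cite{LM69} solved this case in $O(nP)$ time. For $w_j=p_j$, Bringmann \emph{et al.}~\cite{BFHSW22} obtained an $\tO(P^{7/4})$ time algorithm. The exponent was lowered to $5/3$~\cite{KPR23}, then to $7/5$~\cite{SS23}, and finally to $1$.

\begin{theorem}[\cite{FW24}]\label{thm:fw}
If all jobs have the same release date, then $\PP$ can be solved in $\tO(P)$ time.
\end{theorem}

These algorithms use the fact that the early jobs run back to back in order of their due dates. A second release date destroys this structure. The machine may now be idle, and a job with a late due date may fill the idle time and join two parts of the schedule that were built separately. Such joins are the source of the factor $W^2$ in Theorem~\ref{thm:lawler}. This leads to the question we address:
\begin{quote}
\centering
``\emph{Can Lawler's bound be improved? In particular, does $\PP$\\ admit a near-linear time algorithm for more than one release date?}''
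\end{quote}

\subsection{Our Results}

We answer both parts of the question positively. All our algorithms are deterministic.

Our first algorithm extends Theorem~\ref{thm:fw} to every fixed number of release dates. Let $\omega\geq2$ be any constant for which $m\times m$ integer matrices can be multiplied by a bilinear algorithm with $O(m^\omega)$ operations. The schoolbook method gives $\omega=3$, and any $\omega>9/4$ is possible~\cite{OpenAI26,Li26}.

\begin{theorem}\label{thm:prop}
$\PP$ can be solved in $\tO(\min\{k^2,n\}\cdot k^{\omega-1}\cdot P)$ time.
\end{theorem}

For fixed $k$ this is $\tO(P)$, which is near-linear in the unary input length. For every $k$ it saves a factor of $P$ over Theorem~\ref{thm:lawler}, up to logarithms, even with $\omega=3$. In terms of $P$ alone, the bound drops from $O(P^5)$ to $O(P^{3.26})$. The same algorithm handles general weights if we replace polynomial multiplication by $(\max,+)$-convolution.

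\begin{theorem}\label{thm:conv}
If $W\leq P^{O(1)}$, then $\PW$ can be solved in $O(k^4P^{1.9998})$ time.
\end{theorem}

Our second algorithm makes no assumption on the processing times, and it removes the factor $n$ from Lawler's bound.

\begin{theorem}\label{thm:weight}
$\PW$ can be solved in $O(k^2W^2)$ time.
\end{theorem}

For unit weights this gives $O(k^2n^2)$, which improves on~\cite{Baptiste99,Vakhania09} only when $k=o(\sqrt{n\log n})$. Reversing time swaps release dates with due dates, so in all three theorems $k$ may instead be the number of different due dates.

Both algorithms use Lawler's way of splitting a schedule into busy periods after removing the job with the latest due date~\cite{Lawler90}. The first algorithm cuts the time axis at the release dates. It shows that within each piece, joins included, adding a job amounts to multiplying by a polynomial matrix and cutting off at the due date. For $k=1$, polynomial products cut off at due dates were used in~\cite{BFHSW22}. The second algorithm keeps Lawler's tables but fills only a thin layer of one of them. For unit weights, an exchange argument of a similar kind appears in~\cite{Baptiste99}.

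\subsection{Roadmap}

Section~\ref{sec:prelim} collects the facts we need about schedules and polynomials, and defines capped products. Section~\ref{sec:weight} presents the second algorithm, which is the simpler one. Section~\ref{sec:slab} presents the first algorithm, assuming a fast procedure for capped products, and Section~\ref{sec:capped} supplies that procedure. Section~\ref{sec:discussion} lists some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM in which every input number fits in a constant number of words. We write $[j]=\{1,\ldots,j\}$, and $p(S)$ and $w(S)$ for the total processing time and weight of a set $S$ of jobs. A schedule of $S$ is \emph{on time} if no job of $S$ is tardy, and $S$ is \emph{feasible} if it has such a schedule. Since tardy jobs can be postponed indefinitely, it suffices to compute the maximum weight of a feasible set. We discard all jobs with $r_j+p_j>d_j$.

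\paragraph*{EDD Schedules}

Number the jobs so that $d_1\leq\cdots\leq d_n$. The \emph{Earliest Due Date (EDD) schedule} of $S$ always runs the released and unfinished job of $S$ with the smallest index.

\begin{lemma}[\cite{Horn74,Lawler90}]\label{lem:edd}
Let $S$ be a set of jobs.
\begin{enumerate}
\item[(a)] $S$ is feasible if and only if its EDD schedule is on time.
\item[(b)] By any point in time, the EDD schedule of $S$ has done at least as much work as any other schedule of $S$.
\item[(c)] If $S\subseteq[j-1]$, then the EDD schedule of $S\cup\{j\}$ is obtained from that of $S$ by running $j$ in the first $p_j$ idle time units from $r_j$ on.
\end{enumerate}
\end{lemma}

A \emph{busy period} of $S$ is a maximal interval $[s,e)$ in which the EDD schedule of $S$ is not idle. It starts at a release date, and it processes exactly the jobs of $S$ released in $[s,e)$. No job of $S$ is released at $e$.

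\paragraph*{The Time Axis}

Let $[s,e)$ be a busy period of $J$. By Lemma~\ref{lem:edd}(b), the EDD schedule of any subset of $J$ completes by time $e$ all its jobs that are released before $e$. So we may lower each due date to at most the end of the job's busy period, and then cut all idle time out of the time axis. This changes neither $k$ nor the family of feasible sets. After $O(n\log n)$ preprocessing time, including renumbering, we may thus assume that $d_n\leq P$ and that the release dates are
\[
0=\rho_1<\rho_2<\cdots<\rho_k<\rho_{k+1}:=P .
\]
Here $\rho_{k+1}$ is only a sentinel. We define $q_j$ by $\rho_{q_j}=r_j$.

\paragraph*{Polynomials}

A \emph{polynomial} is a vector $f=(f[t])_{t\in\mathbb Z}$ over $\mathbb Z\cup\{-\infty\}$ with finitely many finite entries, all at positions $t\geq0$. A finite entry $f[t]$ is a \emph{term} with \emph{exponent} $t$, and the \emph{degree} of $f$ is its largest exponent. Sums and products are given by
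\[
(f\oplus g)[t]=\max\{f[t],g[t]\},\qquad (fg)[t]=\max_{t_1+t_2=t}\bigl(f[t_1]+g[t_2]\bigr).
\]
The zero of this semiring is the \emph{empty} polynomial, which has no terms. Its unit has the single term $0$ at exponent $0$. Matrices and vectors of polynomials are multiplied in the usual way. We write $f[t_1..t_2]$ for the \emph{window} of entries at positions $t_1,\ldots,t_2$, and likewise for vectors. A window is stored with its offset, so the cost of handling it depends only on its length.

In the \emph{Boolean setting} we record only which entries are finite. This is compatible with sums and products. In the \emph{weighted setting} we record the entries, and we assume that the finite ones have absolute value $P^{O(1)}$.

\begin{lemma}\label{lem:mult}
Suppose that we are to compute several products of two $m\times m$ polynomial matrices. The factors of the $i$th product have degree at most $s_i\geq1$, and $\sum_i s_i=O(P)$. Then product $i$ takes $\tO(m^\omega s_i)$ time in the Boolean setting, and all products together take $O(m^3P^{1.99975})$ time in the weighted setting.
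\end{lemma}

\begin{proof}
In the Boolean setting, pack each polynomial into an integer with $\tO(s_i)$ bits, and use fast integer and matrix multiplication. In the weighted setting, product $i$ consists of $m^3$ many $(\max,+)$-convolutions of length $O(s_i)$. Those with $s_i\leq\sqrt P$ take $O(m^3P^{3/2})$ time in total by brute force. For the others, the entries are polynomial in $s_i$. A convolution of length $s$ reduces to $O(\sqrt s)$ many $(\min,+)$-products of matrices of order $O(\sqrt s)$~\cite{Bremner14}. Such a product of order $N$ with integer entries of size $N^{O(1)}$ takes deterministic $O(N^{2.9995})$ time~\cite{AVW26}. So each convolution takes $O(s_i^{1.99975})$ time.\qed
\end{proof}

\paragraph*{Capped Products}

Our first algorithm repeatedly multiplies a vector by a matrix and discards the terms above a growing threshold.

\begin{definition}[Capped Product]\label{def:capped}
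An instance consists of $m\times m$ polynomial matrices $M_1,\ldots,M_n$, integers $0\leq u_0\leq u_1\leq\cdots\leq u_n\leq u$, and a vector $Y_0$ of $m$ polynomials. The entries of $M_j$ have degree at most $p_j$, and all terms of $Y_0$ have exponent $u_0$. Let $Y_j$ be obtained from $M_jY_{j-1}$ by deleting all terms with exponent above $u_j$. The task is to compute $Y_n$ and the windows $Y_{j-1}[u-p_j..u]$ for all $j\in[n]$.
\end{definition}

Writing down all vectors $Y_j$ would take about $nP$ time even for $m=1$. In Section~\ref{sec:capped} we show that this can be avoided.

\begin{theorem}\label{thm:capped}
Capped Product can be solved in $\tO(m^\omega P)$ time in the Boolean setting, and in $\tO(m^3P^{1.99975})$ time in the weighted setting.
\end{theorem}

\section{Algorithm via Critical Weights}\label{sec:weight}

This section proves Theorem~\ref{thm:weight}. For $a\in[k]$ and $t\geq\rho_a$, an \emph{$(a,t)$-schedule} is an on-time schedule that finishes by time $t$ and whose jobs are all released at $\rho_a$ or later. Its weight is the total weight of its jobs. An $(a,\rho_b)$-schedule only contains jobs released before $\rho_b$. So it can be followed by any $(b,t)$-schedule, and the result is an $(a,t)$-schedule.

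As in Lawler's algorithm, let $C_j(a,w)$ be the least $t\geq\rho_a$ for which there is an $(a,t)$-schedule of jobs from $[j]$ with weight at least $w$. If there is none, let $C_j(a,w)=\infty$. Thus $C_j(a,w)=\rho_a$ for $w\leq0$, and $C_0(a,w)=\infty$ for $w>0$. We seek the largest $w$ with $C_n(1,w)<\infty$.

Fix a job $j$, and suppose that $C_{j-1}$ is known. For $a\leq b\leq k$, let
\[
N(a,b)=\max\{w: C_{j-1}(a,w)\leq\rho_b\}.
\]
For an integer $v\leq N(a,b)$, consider all $(a,\rho_b)$-schedules of jobs from $[j-1]$ with weight at least $v$. Let $I(a,b,v)$ be the largest amount of idle time that such a schedule has in $[\rho_a,\rho_b]\cap[r_j,\infty)$. For $v>N(a,b)$, let $I(a,b,v)=-\infty$. In particular, $N(b,b)=0$, and $I(b,b,v)=0$ for $v\leq0$. We call $v$ \emph{critical} for $(a,b)$ if
\[
N(a,b)-w_j<v\leq N(a,b).
\]
The next two lemmas show that $I$ is needed only at critical weights, and that these values can be computed from one another.

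\begin{lemma}\label{lem:C}
If $a>q_j$, then $C_j(a,w)=C_{j-1}(a,w)$. If $a\leq q_j$, let $t^*$ be the minimum of
\begin{align}
&\max\{r_j,\,C_{j-1}(a,w-w_j)\}+p_j, \label{eq:append}\\
&C_{j-1}(b,w-w_j-v)+\max\{0,\,p_j-I(a,b,v)\}, \label{eq:join}
\end{align}
where \eqref{eq:join} ranges over all $q_j<b\leq k$ and all $v$ that are critical for $(a,b)$. Then $C_j(a,w)=\min\{C_{j-1}(a,w),t^*\}$ if $t^*\leq d_j$, and $C_j(a,w)=C_{j-1}(a,w)$ otherwise.
\end{lemma}

\begin{proof}
If $a>q_j$, then job $j$ is released too early to be used. So let $a\leq q_j$.

We first show that the claimed value is attained. For \eqref{eq:append}, take a schedule attaining $C_{j-1}(a,w-w_j)$ and append $j$. For \eqref{eq:join}, take a schedule attaining $I(a,b,v)$, followed by one attaining $C_{j-1}(b,w-w_j-v)$. Run $j$ in the idle time within $[r_j,\rho_b]$, and append whatever is left of $j$. In both cases the weight is at least $w$, and the schedule finishes by the stated time. If that time is at most $d_j$, then the schedule is on time.

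Conversely, let $S\subseteq[j]$ attain $t=C_j(a,w)<\infty$. We may assume that $j\in S$ and, by Lemma~\ref{lem:edd}, that $S$ is given its EDD schedule. The job that finishes last is on time, so $t\leq d_j$. It suffices to show that $t^*\leq t$ or $C_{j-1}(a,w)\leq t$. Let $S'=S\setminus\{j\}$, and let $t'$ be the finishing time of its EDD schedule, with $t'=\rho_a$ if $S'=\emptyset$.

Suppose that $S'$ is empty or that its last busy period starts no later than $r_j$. Then Lemma~\ref{lem:edd}(c) gives $t=\max\{r_j,t'\}+p_j$, which is at least \eqref{eq:append}.

Otherwise, the last busy period of $S'$ is $[\rho_b,t')$ for some $b>q_j$. Let $R$ be the set of its jobs, let $L=S'\setminus R$, and let $v=w(L)\leq N(a,b)$. If $g$ is the idle time of $S'$ in $[r_j,\rho_b]$, then Lemma~\ref{lem:edd}(c) gives $t=t'+\max\{0,p_j-g\}$. Moreover, $g\leq I(a,b,v)$ and $C_{j-1}(b,w-w_j-v)\leq t'$. If $v$ is critical, then $t$ is therefore at least \eqref{eq:join}. If $v$ is not critical, then $N(a,b)\geq v+w_j$. In this case we replace $L\cup\{j\}$ by an $(a,\rho_b)$-schedule of jobs from $[j-1]$ with weight $N(a,b)$. Followed by $R$, it has weight at least $w(S)$, so $C_{j-1}(a,w)\leq t'\leq t$.\qed
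\end{proof}

\begin{lemma}\label{lem:I}
Let $a<b\leq k$, and let $v$ be critical for $(a,b)$. For $0\leq y\leq N(a,b)$, let $e_y=C_{j-1}(a,y)$, and let $a_y\leq b$ be the least index with $a_y>a$ and $\rho_{a_y}\geq e_y$. Then
\[
I(a,b,v)=\max_{0\leq y\leq N(a,b)}\Bigl(\max\bigl\{0,\,\rho_{a_y}-\max\{e_y,r_j\}\bigr\}+I(a_y,b,v-y)\Bigr).
\]
Moreover, each $v-y$ is either critical for $(a_y,b)$ or larger than $N(a_y,b)$.
\end{lemma}

\begin{proof}
For the inequality ``$\geq$'', take a schedule attaining $C_{j-1}(a,y)$, followed by one attaining $I(a_y,b,v-y)$. The machine is idle between $e_y$ and $\rho_{a_y}$.

For ``$\leq$'', let $L$ attain $I(a,b,v)$. By Lemma~\ref{lem:edd}(a) and (b), we may assume that $L$ is given its EDD schedule. Let $L_1$ be the set of jobs in the busy period $[\rho_a,e)$, with $L_1=\emptyset$ and $e=\rho_a$ if no busy period starts at $\rho_a$. Let $y=w(L_1)$. Then $e_y\leq e$, so the machine is busy during $[\rho_a,e_y)$. Hence the first summand bounds the idle time in $[\rho_a,\rho_{a_y}]\cap[r_j,\infty)$. The jobs of $L\setminus L_1$ are released after $e$, and hence at $\rho_{a_y}$ or later. They form an $(a_y,\rho_b)$-schedule of weight at least $v-y$, so the second summand bounds the remaining idle time.

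Finally, concatenating schedules gives $N(a,b)\geq y+N(a_y,b)$. As $v$ is critical, it follows that $v-y>N(a_y,b)-w_j$.\qed
\end{proof}

The resulting procedure is shown in Algorithm~\ref{alg:weight}. Its correctness follows from Lemmas~\ref{lem:C} and~\ref{lem:I}.

\begin{algorithm}[h]
\caption{\textsc{CriticalScheduler}($J$)}\label{alg:weight}
\begin{algorithmic}[1]
\State Initialize $C_0(a,w)$ for all $a\in[k]$ and $0\leq w\leq W$.
\For{$j=1,\ldots,n$}
\State Compute $N(a,b)$ for all $a\leq b\leq k$.
\State Compute $I(a,b,v)$ for all $a<b\leq k$ and critical $v$ by Lemma~\ref{lem:I}, in decreasing order of $a$.
\State Compute $C_j(a,w)$ for all $a\in[k]$ and $0\leq w\leq W$ by Lemma~\ref{lem:C}.
\EndFor
\State Return $W-w$, where $w$ is largest with $C_n(1,w)<\infty$.
\end{algorithmic}
\end{algorithm}

We now bound the running time of iteration $j$. Since $C_{j-1}(a,w)$ is non-decreasing in $w$, one scan per row yields all values $N(a,b)$ and all indices $a_y$ in $O(kW)$ time. Step~4 computes $O(k^2w_j)$ values in $O(W)$ time each. Step~5 computes $O(kW)$ values in $O(kw_j)$ time each. Summing $O(k^2w_jW)$ over all jobs gives $O(k^2W^2)$, which proves Theorem~\ref{thm:weight}.

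\section{Algorithm via Capped Products}\label{sec:slab}

We turn to Theorems~\ref{thm:prop} and~\ref{thm:conv}. Here we index the tables by time instead of weight, and we keep track of schedules without idle time only.

For $a\in[k]$, a feasible set $S$ is an \emph{$a$-block} if all its jobs are released at $\rho_a$ or later, and its EDD schedule is busy throughout $[\rho_a,\rho_a+p(S))$. The \emph{end} of the block is $\rho_a+p(S)\leq P$. The empty set is an $a$-block with end $\rho_a$. By Lemma~\ref{lem:edd}, a set of jobs released at $\rho_a$ or later is an $a$-block as soon as some on-time schedule finishes it by $\rho_a+p(S)$. Define the polynomial $E_j(a)$ by
\[
E_j(a)[t]=\max\{w(S): S\subseteq[j]\text{ is an $a$-block with end }t\}.
\]
For $c\in[k]$, \emph{slab} $c$ is the closed interval $[\rho_c,\rho_{c+1}]$. For $a\leq c$, let $Y_j^c(a)$ consist of the terms of $E_j(a)$ with exponent in slab $c$. We view $Y_j^c$ as a vector of $c$ polynomials.

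Schedules with idle time are assembled from blocks. For $a<b\leq k+1$, an \emph{$(a,b)$-chain} consists of indices $a=a_0<a_1<\cdots<a_\ell=b$ and sets $S_1,\ldots,S_\ell$, where $S_i$ is an $a_{i-1}$-block whose end lies in slab $a_i-1$. The jobs of $S_i$ are released in $[\rho_{a_{i-1}},\rho_{a_i})$. So the blocks are disjoint, and their union $L$ can be scheduled on time within $[\rho_a,\rho_b]$. The \emph{gap} of the chain is its idle time $\rho_b-\rho_a-p(L)$. The chain is \emph{open to $j$} if $a\leq q_j<a_1$. In that case $S_1$ ends no earlier than $r_j$, so job $j$ can use the entire gap.

\begin{lemma}\label{lem:chain}
Let $a<b\leq k+1$. Let $L$ be a feasible set of jobs released at $\rho_a$ or later, whose EDD schedule finishes by $\rho_b$. Then $L$ is the union of an $(a,b)$-chain. If moreover $\rho_a\leq r_j<\rho_b$ and the schedule is busy throughout $[\rho_a,r_j)$, then the chain can be chosen open to $j$.
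\end{lemma}

\begin{proof}
We use induction on $b-a$. Let $S_1$ be the set of jobs in the busy period $[\rho_a,e)$, with $S_1=\emptyset$ and $e=\rho_a$ if no busy period starts at $\rho_a$. Let $a_1=b$ if $e=\rho_b$, and otherwise let $a_1$ be the least index with $\rho_{a_1}>e$. Then $a<a_1\leq b$, and $S_1$ is an $a$-block with end in slab $a_1-1$. The other jobs of $L$ are released after $e$, and hence at $\rho_{a_1}$ or later. If $a_1=b$ there are no such jobs, and otherwise we apply induction to them. Under the additional assumptions we have $e\geq r_j$ and $\rho_b>r_j$, so $a_1>q_j$.\qed
\end{proof}

Thus the maximum weight of a feasible set is the maximum weight of a $(1,k+1)$-chain. It equals $V(k+1)$, where $V(1)=0$ and
\begin{equation}\label{eq:V}
V(b)=\max_{a<b}\Bigl(V(a)+\max_t Y_n^{b-1}(a)[t]\Bigr).
\end{equation}
It remains to compute the vectors $Y_n^c$. The next lemma gives two ways of adding job $j$ to a block.

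\begin{lemma}\label{lem:extend}
Let $R\subseteq[j-1]$ be a $b$-block with end $t'$.
\begin{enumerate}
\item[(i)] If $\rho_b\leq r_j\leq t'$ and $t'+p_j\leq d_j$, then $R\cup\{j\}$ is a $b$-block with end $t'+p_j$.
\item[(ii)] Let $L\subseteq[j-1]$ be the union of an $(a,b)$-chain that is open to $j$ and has gap $g\leq p_j$. If $t'+p_j-g\leq d_j$, then $L\cup R\cup\{j\}$ is an $a$-block with end $t'+p_j-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), run $j$ in $[t',t'+p_j)$. For (ii), run $j$ in the gap of the chain and in $[t',t'+p_j-g)$. Both schedules are on time and have no idle time.\qed
\end{proof}

Every block containing $j$ arises in one of these ways. What matters most is that $R$ can always be chosen to end in the same slab as the new block, because this separates the slabs from each other.

\begin{lemma}\label{lem:decompose}
Let $a\leq c$, and let $S\subseteq[j]$ be an $a$-block with $j\in S$ whose end $t$ lies in slab $c$. Then $r_j\leq\rho_c$ and $t\leq d_j$. Moreover, $S$ arises as in Lemma~\ref{lem:extend} from a $b$-block $R$ with $b\leq c$ whose end lies in slab $c$.
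\end{lemma}

\begin{proof}
Job $j$ is completed by $t\leq\rho_{c+1}$, so $r_j<\rho_{c+1}$ and hence $r_j\leq\rho_c$. The job that finishes last is on time, so $t\leq d_j$. Let $S'=S\setminus\{j\}$, and let $e$ be the finishing time of its EDD schedule, with $e=\rho_a$ if $S'=\emptyset$.

If $e\geq\rho_c$ and $S'$ is an $a$-block, then (i) applies with $b=a$ and $R=S'$. Otherwise we choose $b$, $R$, and $t'$ as follows.
\begin{itemize}
\item If $e\geq\rho_c$, let $[\rho_b,e)$ be the last busy period of $S'$. Let $R$ be the set of its jobs, and let $t'=e$. We have $b>a$ because $S'$ is not an $a$-block, and $b\leq c$ because $\rho_b<e\leq\rho_{c+1}$.
\item If $e<\rho_c$, then $a<c$. Let $b=c$, $R=\emptyset$, and $t'=\rho_c$.
\end{itemize}
In both cases $R$ is a $b$-block with end $t'$ in slab $c$. The EDD schedule of $L=S'\setminus R$ finishes before $\rho_b$, and up to time $\rho_b$ it agrees with that of $S'$. Let $g=\rho_b-\rho_a-p(L)>0$ be its idle time in $[\rho_a,\rho_b]$.

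Since $\rho_b\leq t$, the EDD schedule of $S$ is busy throughout $[\rho_a,\rho_b)$. By Lemma~\ref{lem:edd}(c), job $j$ therefore runs during all $g$ idle units of $L$. It follows that $g\leq p_j$, that $\rho_a\leq r_j<\rho_b$, and that $L$ is busy throughout $[\rho_a,r_j)$. By Lemma~\ref{lem:chain}, $L$ is the union of an $(a,b)$-chain that is open to $j$. Finally, $t=\rho_a+p(L)+p(R)+p_j=t'+p_j-g$, so (ii) applies.\qed
\end{proof}

We now put these lemmas in matrix form. For $a<b\leq k$ and $0\leq g\leq p_j$, let $H_j(a,b)[g]$ be the maximum weight of an $(a,b)$-chain of jobs from $[j-1]$ that is open to $j$ and has gap $g$. In the same range, let
\begin{equation}\label{eq:B}
B_j(a,b)[g]=Y_{j-1}^{b-1}(a)[\rho_b-g].
\end{equation}
This is the maximum weight of an $(a,b)$-chain of jobs from $[j-1]$ that has gap $g$ and consists of a single block. Let $F_j(a,b)=B_j(a,b)$ if $a\leq q_j<b$. All entries of the $k\times k$ polynomial matrices $H_j$, $B_j$, and $F_j$ that we have not specified are empty. Splitting off the last block of a chain gives
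\begin{equation}\label{eq:H}
H_j(a,b)=F_j(a,b)\oplus\bigoplus_{a<a'<b}H_j(a,a')\,B_j(a',b),
\end{equation}
where terms with exponent above $p_j$ are deleted. Define the upper triangular matrix $M_j$ by the terms
\begin{align*}
M_j(a,a)[0]&=0 &&\text{for all } a,\\
M_j(a,a)[p_j]&=w_j &&\text{for } a\leq q_j,\\
M_j(a,b)[p_j-g]&=w_j+H_j(a,b)[g] &&\text{for } a<b \text{ and } 0\leq g\leq p_j.
\end{align*}
Its entries have degree at most $p_j$. Let $M_j^c$ be its top left $c\times c$ submatrix if $r_j\leq\rho_c\leq d_j$, and the $c\times c$ identity matrix otherwise.

\begin{lemma}\label{lem:slab}
For each $c\in[k]$, the vectors $Y_0^c,\ldots,Y_n^c$ are those of the Capped Product instance with matrices $M_1^c,\ldots,M_n^c$ and
\[
u_0=\rho_c,\qquad u_j=\max\{\rho_c,\min\{d_j,\rho_{c+1}\}\},\qquad u=\rho_{c+1}.
\]
The only term of the initial vector is $Y_0^c(c)[\rho_c]=0$.
\end{lemma}

\begin{proof}
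The claim on $Y_0^c$ holds because the empty $a$-block ends at $\rho_a$. The caps $u_j$ are non-decreasing, since the due dates are. A nonempty block of jobs from $[j-1]$ ends by $d_{j-1}$, so $Y_{j-1}^c$ has no exponent above $u_{j-1}$.

If $r_j\leq\rho_c\leq d_j$ fails, then by Lemma~\ref{lem:decompose} no block counted in $Y_j^c$ contains $j$. Hence $Y_j^c=Y_{j-1}^c$, as required.

Otherwise $u_j=\min\{d_j,\rho_{c+1}\}$. Consider the contributions to $M_j^cY_{j-1}^c$ with exponent at most $u_j$. Those from $M_j(a,a)[0]$ are the blocks without $j$. Those from $M_j(a,a)[p_j]$ yield blocks by Lemma~\ref{lem:extend}(i), since every exponent $t'$ of $Y_{j-1}^c$ satisfies $t'\geq\rho_c\geq r_j$. Those from $M_j(a,b)$ with $a<b$ yield blocks by Lemma~\ref{lem:extend}(ii). All these blocks end in slab $c$. Conversely, by Lemma~\ref{lem:decompose}, every block that is counted in $Y_j^c$ and contains $j$ is matched by a contribution with the same end and at least the same weight.\qed
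\end{proof}

The matrices $M_j^c$ depend on the unknown tables, but not in a circular way. By \eqref{eq:B} and \eqref{eq:H}, they depend only on windows from slabs $1,\ldots,c-1$, and these are the windows that Capped Product returns. So we can process the slabs from left to right, as shown in Algorithm~\ref{alg:slab}.

\begin{algorithm}[h]
\caption{\textsc{SlabScheduler}($J$)}\label{alg:slab}
\begin{algorithmic}[1]
\For{$c=1,\ldots,k$}
\State For each $j$, compute column $c$ of $H_j$ by \eqref{eq:H}, and form $M_j^c$.
\State Solve the Capped Product instance of Lemma~\ref{lem:slab}, and store $Y_n^c$.
\State If $c<k$, read off column $c+1$ of each $B_j$ from the returned windows by \eqref{eq:B}.
\EndFor
\State Return $W-V(k+1)$, computed by \eqref{eq:V}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorems~\ref{thm:prop} and~\ref{thm:conv}]
Correctness of \textsc{SlabScheduler} follows from Lemma~\ref{lem:slab} and \eqref{eq:V}. In each of the $k$ iterations, step~2 performs $O(k^2)$ products of polynomials of degree at most $p_j$ for each job $j$. Step~3 solves one Capped Product instance with $m\leq k$. All other work takes $O(k^3P)$ time in total. In the weighted setting, Lemma~\ref{lem:mult} and Theorem~\ref{thm:capped} thus give a running time of $\tO(k^4P^{1.99975})$. This proves Theorem~\ref{thm:conv}.

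If $w_j=p_j$ for all $j$, then every $a$-block with end $t$ has weight $t-\rho_a$. So it suffices to run the algorithm in the Boolean setting and to insert these weights in \eqref{eq:V}. This takes $\tO(k^{\omega+1}P)$ time, which is the bound of Theorem~\ref{thm:prop} when $k^2\leq n$.

When $k^2>n$, we process the jobs one at a time and maintain the vector $E_j$ explicitly, again in the Boolean setting. Given $E_{j-1}$, we read off $B_j$ and $F_j$. By \eqref{eq:H}, $H_j$ is the product of $F_j$ with the $k$th power of $\mathrm{Id}\oplus B_j$, with exponents above $p_j$ deleted. Repeated squaring computes it in $\tO(k^\omega p_j)$ time. By Lemmas~\ref{lem:extend} and~\ref{lem:decompose}, we obtain $E_j(a)$ from $E_{j-1}(a)$ by adding those of the following terms that have exponent at most $d_j$:
\begin{itemize}
\item if $a\leq q_j$, the terms of $E_{j-1}(a)$ with exponent at least $r_j$, shifted by $p_j$;
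\item the terms of $\bigoplus_{b>a}M_j(a,b)E_{j-1}(b)$.
\end{itemize}
The first kind takes $O(kP)$ time in total. For the second kind, cut each $E_{j-1}(b)$ into $O(P/p_j)$ windows of length $p_j$, and arrange these as a matrix with $k$ rows. Multiplying it by the off-diagonal part of $M_j$ requires $O(1+P/(kp_j))$ square products of degree at most $p_j$. This takes $\tO(k^\omega p_j+k^{\omega-1}P)$ time. Summing over $j$ and using $k\leq n$ gives $\tO(nk^{\omega-1}P)$. We finish with \eqref{eq:V} as before.\qed
\end{proof}

\section{Fast Capped Products}\label{sec:capped}

It remains to prove Theorem~\ref{thm:capped}. Terms far below the cap are advanced over many steps at once by a precomputed matrix product, and only the terms near the cap are handled recursively. Such a separation of interior and boundary is familiar from FFT-based stencil computations~\cite{Ahmad21} and from counting lattice paths below a staircase.

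We use the notation of Definition~\ref{def:capped}. For $0\leq l<r\leq n$, let
\[
s(l,r)=p_{l+1}+\cdots+p_r\qquad\text{and}\qquad Q(l,r)=M_r\cdots M_{l+1}.
\]

\begin{lemma}\label{lem:local}
Let $l<r$ and $s=s(l,r)$. Then $Y_r$ has no exponent above $\min\{u_r,u_l+s\}$. For $t\leq u_l$ we have $Y_r[t]=(Q(l,r)Y_l)[t]$, and this entry depends only on $Y_l[t-s..t]$.
\end{lemma}

\begin{proof}
The vector $Y_l$ has no exponent above $u_l$, and step $j$ raises exponents by at most $p_j$. This gives the first claim. The terms deleted in steps $l+1,\ldots,r$ have exponents above $u_l$. Since multiplication never lowers an exponent, deleting them does not affect any entry at a position $t\leq u_l$. Finally, the entries of $Q(l,r)$ have degree at most $s$.\qed
\end{proof}

Consider the balanced binary tree whose root is the range $(0,n]$, and in which a range $(l,r]$ with $r>l+1$ is split at $h=\lfloor(l+r)/2\rfloor$. We first compute $Q(l,r)$ for all nodes, bottom up. We then traverse the tree with the procedure of the following lemma.

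\begin{lemma}\label{lem:advance}
Let $(l,r]$ be a node, and let $s=s(l,r)$. There is a recursive procedure that, given $Z=Y_l[u_l-s..u_l]$, outputs the windows $Y_{j-1}[u-p_j..u]$ for all $j\in(l,r]$ and returns $Y_r[u_l..u_l+s]$. Apart from one call for each child, it performs at most two matrix-vector products on windows of length $O(s)$, and $O(ms)$ further operations.
\end{lemma}

\begin{proof}
The window $Z$ contains all terms of $Y_l$ with exponent at least $u_l-s$.

If $r=l+1$, then $s=p_r$. Since $u\geq u_l$, the window $Y_l[u-p_r..u]$ can be read off from $Z$. For $t\geq u_l$, the entry $Y_r[t]$ equals $(M_rZ)[t]$ if $t\leq u_r$, and it is empty otherwise.

If $r>l+1$, let $s_1=s(l,h)$ and $s_2=s(h,r)$. We proceed in four steps.
\begin{itemize}
\item \emph{Left half, near the cap:} Call the procedure on $(l,h]$, whose input is part of $Z$. It returns $Y_h[u_l..u_l+s_1]$. By Lemma~\ref{lem:local}, these are all terms of $Y_h$ with exponent at least $u_l$.

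\item \emph{Left half, below the cap:} Compute $Q(l,h)Z$. By Lemma~\ref{lem:local}, it agrees with $Y_h$ at all positions from $u_l-s_2$ to $u_l$. We now know the window $Z'=Y_h[u_l-s_2..u_l+s_1]$, and it contains all terms of $Y_h$ with exponent at least $u_l-s_2$.

\item \emph{Right half, near the cap:} Since $u_h\geq u_l$, the window $Y_h[u_h-s_2..u_h]$ can be read off from $Z'$. Call the procedure on $(h,r]$ with this input. By Lemma~\ref{lem:local}, it returns all terms of $Y_r$ with exponent at least $u_h$.

\item \emph{Right half, below the cap:} Compute $Q(h,r)Z'$. By Lemma~\ref{lem:local}, it agrees with $Y_r$ at all positions from $u_l$ to $u_h$.
\end{itemize}
The last two steps determine $Y_r[u_l..u_l+s]$, and the two recursive calls output all required windows. Every window handled here has length $O(s)$, however large $u_h-u_l$ may be.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:capped}]
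Call the procedure of Lemma~\ref{lem:advance} on the root with $Z=Y_0$. It outputs all required windows. It returns $Y_n[u_0..u_0+P]$, which contains all terms of $Y_n$.

Including the computation of $Q(l,r)$, each node requires $O(1)$ products of matrices of degree $O(s(l,r))$. On each of the $O(\log n)$ levels of the tree, the values $s(l,r)$ sum to at most $P$. The claimed running times now follow from Lemma~\ref{lem:mult}.\qed
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We have shown that $\PP$ can be solved in near-linear time for every fixed number of release dates, and that $\PW$ can be solved in $O(k^2W^2)$ time. Both results improve on Lawler's algorithm for all values of $k$. They do not determine the complexity of either problem when $k$ is large, and we leave the following questions open.
\begin{itemize}
\item \emph{Many release dates:} The bound of Theorem~\ref{thm:prop} is polynomial in $k$, and we have no lower bound showing that this is necessary. A first goal would be $\tO(k^\omega P)$ time for all $n$. The obstacle is that each slab needs its own tree of matrix products.

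\bigskip
\item \emph{Subquadratic time in the total weight:} Theorem~\ref{thm:conv} is subquadratic in $P$ for fixed $k$, whereas Theorem~\ref{thm:weight} is still quadratic in $W$. Can critical weights be combined with capped products to give $O(W^{2-\varepsilon})$ time for fixed $k$ and arbitrary processing times?

\bigskip
\item \emph{Approximation schemes:} After the usual rounding of the weights, $W$ can be about $n$ times larger than the optimum. So Theorem~\ref{thm:weight} does not by itself speed up the approximation scheme of~\cite{PW07}. It would be interesting to know whether a sparse sample of the critical weights is enough for this purpose.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ahmad21}
Z.~Ahmad, R.~Chowdhury, R.~Das, P.~Ganapathi, A.~Gregory, and Y.~Zhu.
Fast stencil computations using fast Fourier transforms.
In \emph{Proc.\ SPAA}, 2021.

\bibitem{AVW26}
J.~Alman and V.~Vassilevska Williams.
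Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{Baptiste99}
P.~Baptiste.
An $O(n^4)$ algorithm for preemptive scheduling of a single machine to minimize the number of late jobs.
\emph{Operations Research Letters}, 24, 1999.

\bibitem{Baruah92}
S.~Baruah, G.~Koren, D.~Mao, B.~Mishra, A.~Raghunathan, L.~Rosier, D.~Shasha, and F.~Wang.
On the competitiveness of on-line real-time task scheduling.
\emph{Real-Time Systems}, 4, 1992.

\bibitem{Bremner14}
D.~Bremner, T.~M. Chan, E.~D. Demaine, J.~Erickson, F.~Hurtado, J.~Iacono, S.~Langerman, M.~P\u{a}tra\c{s}cu, and P.~Taslakian.
Necklaces, convolutions, and $X+Y$.
\emph{Algorithmica}, 69, 2014.

\bibitem{BFHSW22}
K.~Bringmann, N.~Fischer, D.~Hermelin, D.~Shabtay, and P.~Wellnitz.
Faster minimization of tardy processing time on a single machine.
\emph{Algorithmica}, 84, 2022.

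\bibitem{FW24}
N.~Fischer and L.~Wennmann.
Minimizing tardy processing time on a single machine in near-linear time.
In \emph{Proc.\ ICALP}, 2024.

\bibitem{GLLR79}
R.~L. Graham, E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Optimization and approximation in deterministic sequencing and scheduling: a survey.
\emph{Annals of Discrete Mathematics}, 5, 1979.

\bibitem{Horn74}
W.~A. Horn.
Some simple scheduling algorithms.
\emph{Naval Research Logistics Quarterly}, 21, 1974.

\bibitem{KMM24}
M.~Kaul, M.~Mnich, and H.~Molter.
Single-machine scheduling to minimize the number of tardy jobs with release dates.
arXiv:2408.12967, 2024.

\bibitem{KPR23}
K.-M. Klein, A.~Polak, and L.~Rohwedder.
On minimizing tardy processing time, max-min skewed convolution, and triangular structured ILPs.
In \emph{Proc.\ SODA}, 2023.

\bibitem{Lawler90}
E.~L. Lawler.
A dynamic programming algorithm for preemptive scheduling of a single machine to minimize the number of late jobs.
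\emph{Annals of Operations Research}, 26, 1990.

\bibitem{LM69}
E.~L. Lawler and J.~M. Moore.
A functional equation and its application to resource allocation and sequencing problems.
\emph{Management Science}, 16, 1969.

\bibitem{Li26}
B.~Li.
Semidirect sums of tensors and the matrix multiplication exponent.
arXiv:2611.04175, 2026.

\bibitem{OpenAI26}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, 2026.

\bibitem{PW07}
K.~Pruhs and G.~J. Woeginger.
Approximation schemes for a class of subset selection problems.
\emph{Theoretical Computer Science}, 382, 2007.

\bibitem{SS23}
B.~Schieber and P.~Sitaraman.
Quick minimization of tardy processing time on a single machine.
In \emph{Proc.\ WADS}, 2023.

\bibitem{Vakhania09}
N.~Vakhania.
Scheduling jobs with release times preemptively on a single machine to minimize the number of late jobs.
\emph{Operations Research Letters}, 37, 2009.

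\end{thebibliography}

\end{document}
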